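\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{fullpage}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Copies}{\mathsf{Copies}}
\newcommand{\Forecast}{\mathsf{Forecast}}

\begin{document}

\title{Randomized Buyback Algorithms for Matchings\\ and Matroid Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a buyback problem, bids are accepted or rejected online, and an accepted bid can later be canceled for $f$ times its value. Ashwinkumar and Kleinberg found the optimal randomized competitive ratio under one matroid constraint. We extend their theorem to bids that are each subject to $k$ matroid constraints. For capacity constraints we obtain the ratio $-kW_{-1}(-e^{1/k-2}/(1+f))$, which is theirs when $k=1$. For weighted online matching with preemption it is below $4.716$, improving the bound $5.356$ of Epstein, Levin, Segev and Weimann. For arbitrary matroids we prove that ratio $4k(1+\ln(1+f))$ is achievable, whereas deterministic algorithms need $\Theta(k(1+f))$, and that randomization helps whenever $k(1+f)>1$. A lower bound shows that the order $k\log(2+f)$ is optimal for $\Omega(1)\le f\le 2^{\mathrm{poly}(k)}$.
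\end{abstract}

\section{Introduction}

Consider a seller who takes advance bookings, each of which needs several scarce resources at once: a seat on every leg of a journey, or an advertising slot on each of several days. Every request must be answered on arrival. If a better one comes later, the seller may withdraw earlier commitments, but each displaced customer is refunded and also receives $f$ times the value of the booking. This is the \emph{buyback} model of~\cite{BHK,CFMP}. The competitive ratio of an algorithm is the worst-case ratio of the best feasible value in hindsight to the algorithm's expected payoff.

The case of a single matroid constraint is settled. For $x\ge1$ let
\begin{equation}\label{eq:c}
c(x)=-W_{-1}\Big(\frac{-1}{ex}\Big)=\inf_{r>x}\frac{r\ln r}{r-x},
\end{equation}
where $W_{-1}$ is the lower branch of Lambert's function. Equivalently, $c(x)$ is the root $c\ge1$ of $c-1-\ln c=\ln x$. Ashwinkumar and Kleinberg~\cite{AK} proved that the optimal randomized ratio for one matroid is $c(1+f)$.

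Bookings that need several resources are not described by one matroid, and much less is known about them. For the intersection of $k$ matroids, Ashwinkumar~\cite{Ash} proved that the optimal deterministic ratio is
\begin{equation}\label{eq:det}
\inf_{r>1+f}\frac{r(kr-1)}{r-1-f}
=k(1+f)\Big(1+\sqrt{1-\tfrac{1}{k(1+f)}}\Big)^2 .
\end{equation}
For matchings in graphs with $f=0$, the problem is known as weighted online preemptive matching. There the deterministic ratio $5.828$~\cite{McG,Ash} was beaten by a $5.356$-competitive randomized algorithm of Epstein et al.~\cite{ELSW}, which to our knowledge has not been improved. Both~\cite{AK} and~\cite{ELSW} round the values to a randomly shifted geometric grid. That method extends routinely to $k$ matroids, with ratio $k\,c(k(1+f))$ (Proposition~\ref{prop:round}). At $f=0$ this grows like $k\ln k$, so for large $k$ it is worse than~\eqref{eq:det}.

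We give two methods that go beyond rounding. Section~\ref{s:cap} treats capacity constraints, which include hypergraph matchings and intersections of partition matroids. There we achieve the ratio
\[
k\,c\big(e^{1-1/k}(1+f)\big),
\]
and a simple polynomial-time algorithm comes arbitrarily close to it. Section~\ref{s:gen} treats arbitrary matroids. Its bound is at most $4k(1+\ln(1+f))$, and is strictly below~\eqref{eq:det} whenever $k(1+f)>1$. Section~\ref{s:lb} proves a lower bound of the same order for $\Omega(1)\le f\le2^{\mathrm{poly}(k)}$. The table compares these results with earlier ones.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
Constraint & Earlier ratio & This paper\\ \hline
Graph matching, $f=0$ & $5.356$ \cite{ELSW} & $4.716$\\
Two matroids, $f=0$ & $5.828$ \cite{Ash} & $5.11$\\
$k$ partition matroids, $f=0$ & $(4-o(1))k$ \cite{Ash} & $3.147k$\\
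$k$ matroids, $f=0$ & $(4-o(1))k$ \cite{Ash} & $3.41k$\\
$k$ matroids, any $f$ & $\Theta(k(1+f))$ \cite{Ash} & $4k(1+\ln(1+f))$\\ \hline
\end{tabular}
\end{center}

The main bound for arbitrary matroids goes through the minimax theorem and does not supply an efficient algorithm. We do not determine the exact optimal ratio for $k\ge2$, and our lower bound does not cover $f=0$.

\paragraph{Adaptive adversaries.} Throughout, the input is fixed before the algorithm tosses its coins. As noted in~\cite{AK} on the basis of~\cite{BBKTW}, randomization gives no advantage against an adaptive offline adversary.

\paragraph{Strategic considerations.} Bids are taken at face value. Incentives in the buyback model are studied in~\cite{CFMP}.

\paragraph{Related work.} Ekbatani, Feng and Niazadeh~\cite{EFN} found the optimal fractional and deterministic ratios for bipartite matching with buyback when a vertex arrives together with all its edges. In our model edges arrive singly. For this model, Assadi, Jiang and Xiang~\cite{AJX} recently showed that $2$ is the optimal ratio for unweighted preemptive matching.

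Several of our ingredients come from earlier work. The potential in Section~\ref{s:cap} is a capped form of the exponential potentials used for fractional allocation in~\cite{DHKMY,EFN}. Simulating several matchings and following a random one is a device used in~\cite{CTV,BST}. The prices in Section~\ref{s:gen} adapt those of Kleinberg and Weinberg~\cite{KW}, who charge an element for the expected damage it does to an optimal solution. Their prophet inequalities, like the recent ones for matchoids~\cite{MNV}, assume independent values. We must allow arbitrary correlations, and for this we prove a matroid analogue of Doob's maximal inequality. The lower bound combines random stopping as in~\cite{AK}, lines over a finite field as in~\cite{KW}, and a guessing game of the kind used for online hypergraph matching in~\cite{TU,BKK}.

\section{Preliminaries}\label{s:prelim}

We describe capacity constraints first, and then the general model.

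\subsection{Capacity constraints}

Each item $j$ has an integer capacity $b_j\ge1$. Bids $1,\dots,n$ arrive in order, and $n$ is unknown. Bid $i$ has a value $v_i>0$ and asks for one unit of each item in a nonempty set $J(i)$, where $|J(i)|\le k$. A set of bids is \emph{feasible} if it exceeds no capacity. Matching in a graph is the case $k=2$ with unit capacities.

After bid $i$ the algorithm holds a feasible set $S^i\subseteq S^{i-1}\cup\{i\}$, where $S^0=\emptyset$. Bid $i$ is \emph{accepted} if $i\in S^i$, and is \emph{bought back} if it later leaves the held set. For a fixed $f\ge0$, the payoff is the total value accepted minus $1+f$ times the total value bought back. We write $\OPT$ for the largest value of a feasible set.

\subsection{General model for $k$ matroids}

In general each item $j$ is replaced by a matroid on a set $U_j$ of bids, and $J(i)=\{j:i\in U_j\}$ again has between $1$ and $k$ members. A set $S$ is feasible if every $S\cap U_j$ is independent. Such a system is a \emph{$k$-matchoid}; the intersection of $k$ matroids is a special case. At time $i$ the algorithm knows only the \emph{prefix} $H_i$, consisting of the first $i$ values and the matroids restricted to the first $i$ bids. Loops can be discarded on arrival, so we assume there are none.

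Let $\rho_j$ and $\spn_j$ denote rank and span in matroid $j$, ignoring bids outside $U_j$. Put $\rho_j(Y\mid X)=\rho_j(X\cup Y)-\rho_j(X)$, which is nonincreasing in $X$. For a set $X$ of bids let $X^{\ge t}=\{i\in X:v_i\ge t\}$.

We use the following standard converse to Yao's principle. A proof is in the appendix.

\begin{lemma}\label{lem:minimax}
Let $\mathcal C$ be a set of instances closed under taking prefixes, and let $\Gamma>0$. Suppose that for every finitely supported distribution on $\mathcal C$, some deterministic online algorithm has expected payoff at least $\Gamma\,\E[\OPT]$. Then there is a randomized online algorithm that is $1/\Gamma$-competitive on all of $\mathcal C$.
\end{lemma}

\section{Randomized algorithm for capacity constraints}\label{s:cap}

The algorithm simulates $N$ deterministic sellers, called \emph{copies}, and follows a random one. It rests on two observations.
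\begin{enumerate}
\item If each of the $k$ units requested by a bid excludes the $m$ copies in which it was sold for the most, at least $N-km$ copies remain. This holds however the units are correlated.
\item The average cost of freeing a unit in the remaining copies is bounded by a potential that grows exponentially over the first $m$ copies and linearly afterwards.
\end{enumerate}

\subsection{Copies and prices}

Fix integers $m,h\ge1$ such that $r=(1+1/h)^m$ exceeds $1+f$, and set
\[
g=\max\{1,(k-1)h\},\qquad N=km+g,\qquad K=\frac{1+f}{k}.
\]
For integers $s\ge0$ define
\[
\psi(s)=\frac Kr\Big(1+\frac1h\Big)^{\min\{s,m\}},\qquad
\Psi(s)=\sum_{s'=0}^{s-1}\psi(s').
\]
Thus $\psi(s)=K$ for $s\ge m$. Summing the geometric series gives
\begin{equation}\label{eq:psi}
\psi(s)+\frac Kh(s-m)^+=\frac Kr+\frac{\Psi(s)}h .
\end{equation}

Split item $j$ into $b_j$ \emph{units}.\footnote{Units can be created as needed. While at most $b_j$ bids have asked for $j$, the algorithm can pick an untouched unit, so $b_j$ need not be known in advance.} For a unit $u$ and a copy $\omega$, let $a_u^\omega$ be the largest value of a bid to which $\omega$ has ever given $u$, or $0$ if there is none. For $t>0$ put
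\[
n_u(t)=|\{\omega:a_u^\omega\ge t\}|,\qquad y_u=\int_0^\infty\Psi(n_u(t))\,dt .
\]
None of these quantities ever decreases. The price of $u$ in copy $\omega$ for a bid of value $v$ is
\begin{equation}\label{eq:price}
\kappa_u^\omega(v)=\int_0^v\Big[(1+f)\one\{t\le a_u^\omega\}
+\psi(n_u(t))\one\{t>a_u^\omega\}\Big]\,dt .
\end{equation}

\begin{algorithm}[h]
\caption{$\Copies(m,h)$}
\begin{algorithmic}[1]
\STATE Draw $\omega^*$ uniformly from $\{1,\dots,N\}$.
\FOR{each arriving bid $i$}
\STATE For each $j\in J(i)$ pick a unit of $j$ with the least $y_u$. Call the set of these units $E_i$.
\FOR{$\omega=1,\dots,N$}
\IF{$\sum_{u\in E_i}\kappa_u^\omega(v_i)<v_i$}
\STATE Copy $\omega$ buys back the bids it holds on units of $E_i$, accepts $i$, and gives it $E_i$.
\STATE Update $a_u^\omega$, $n_u$ and $y_u$ for $u\in E_i$.
\ENDIF
\ENDFOR
\STATE Act as copy $\omega^*$ does.
\ENDFOR
\end{algorithmic}
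\end{algorithm}

Within a copy, each unit serves at most one bid at a time, so every copy stays feasible.

\begin{lemma}\label{lem:pay}
The payoffs of the $N$ copies sum to at least $\sum_uy_u$.
\end{lemma}
\begin{proof}
Suppose $\omega$ accepts $i$, and consider the state just before it does so. Every $u\in E_i$ has $a_u^\omega<v_i$, since otherwise its price alone is $(1+f)v_i$. The bid that $\omega$ holds on $u$, if any, has value at most $a_u^\omega$. So the payoff of $\omega$ rises by at least
\[
v_i-(1+f)\sum_{u\in E_i}a_u^\omega>\sum_{u\in E_i}\int_{a_u^\omega}^{v_i}\psi(n_u(t))\,dt .
\]
The acceptance raises $n_u(t)$ by one exactly when $u\in E_i$ and $a_u^\omega<t\le v_i$. Hence the right side is the increase in $\sum_uy_u$. \qed
\end{proof}

\begin{lemma}\label{lem:cover}
Immediately after bid $i$ is processed,
\[
\Big(1-\frac{1+f}r\Big)v_i\le\frac1h\sum_{u\in E_i}y_u .
\]
\end{lemma}
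\begin{proof}
At this moment every copy $\omega$ satisfies
\begin{equation}\label{eq:stop}
v_i\le\sum_{u\in E_i}\kappa_u^\omega(v_i).
\end{equation}
Indeed, if $\omega$ accepted $i$, each of these prices is now $(1+f)v_i$. If it did not, then~\eqref{eq:stop} held at its turn, and its prices have not fallen since, because $\psi$ is nondecreasing.

For each $u\in E_i$ mark $m$ copies with the largest values of $a_u^\omega$. The set $G$ of copies that receive no mark has size at least $N-km=g$.

Fix $u\in E_i$ and $t>0$. Let $s=n_u(t)$, and let $\phi$ be the fraction of copies in $G$ with $a_u^\omega\ge t$. Of the $s$ copies with $a_u^\omega\ge t$, exactly $\min\{s,m\}$ were marked for $u$. Hence $\phi\le(s-m)^+/g$. If $\phi>0$ then $s>m$, and so $1+f-\psi(s)=(k-1)K$. The average over $G$ of the integrand in~\eqref{eq:price} is therefore
\[
\psi(s)+\phi\,(1+f-\psi(s))
\le\psi(s)+\frac{(k-1)K}{g}(s-m)^+
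\le\frac Kr+\frac{\Psi(s)}h,
\]
where the last step uses $g\ge(k-1)h$ and~\eqref{eq:psi}. Integrating over $t\le v_i$ shows that the average price of $u$ over $G$ is at most $Kv_i/r+y_u/h$. Now average~\eqref{eq:stop} over $G$ and use $|E_i|K\le1+f$. \qed
\end{proof}

\subsection{The competitive ratio}

\begin{theorem}\label{thm:cap}
For capacity constraints, $\Copies(m,h)$ has competitive ratio at most $\frac Nh\cdot\frac r{r-1-f}$. Suitable $m$ and $h$ bring this arbitrarily close to
\[
k\,c\big(e^{1-1/k}(1+f)\big)=-k\,W_{-1}\Big(\frac{-e^{1/k-2}}{1+f}\Big),
\]
and some randomized algorithm achieves this ratio itself.
\end{theorem}
\begin{proof}
For $j\in J(i)$, let $z_{ij}$ be the value of $y_u$ just after $i$ is processed, where $u$ is the unit of $j$ picked for $i$. Each such bid replaces a smallest potential of item $j$ by a number $z_{ij}$ that is at least as large. By induction, the potentials of the units of $j$ are always the $b_j$ largest entries of the list made up of $b_j$ zeros and all the $z_{ij}$ so far.

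An optimal set $O$ contains at most $b_j$ bids that ask for $j$. So their numbers $z_{ij}$ sum to at most the final total potential of $j$. By Lemmas~\ref{lem:cover} and~\ref{lem:pay},
\[
\Big(1-\frac{1+f}r\Big)\OPT\le\frac1h\sum_{i\in O}\sum_{j\in J(i)}z_{ij}
\le\frac1h\sum_uy_u\le\frac Nh\,\E[\text{payoff}] .
\]
This proves the first claim.

Next fix $r_0>1+f$, take the least $m$ with $(1+1/h)^m\ge r_0$, and let $h\to\infty$. Then $r\to r_0$ and $m/h\to\ln r_0$, so the bound tends to
\[
\frac{r_0(k\ln r_0+k-1)}{r_0-1-f}
=k\,\frac{R\ln R}{R-e^{1-1/k}(1+f)},\qquad\text{where }R=e^{1-1/k}r_0 .
\]
The second claim now follows from~\eqref{eq:c}.

Finally, on a finitely supported distribution there are only finitely many deterministic algorithms. The best of them does at least as well as every $\Copies(m,h)$, so it meets the limiting guarantee. Lemma~\ref{lem:minimax} gives the last claim. \qed
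\end{proof}

For $k=1$ this is the optimal ratio of~\cite{AK}. For $k\ge2$ we have $e^{1-1/k}<k$, so it is strictly below the rounding bound $k\,c(k(1+f))$. At $f=0$ it is $2c(\sqrt e)<4.716$ for $k=2$, and is less than $c(e)k<3.147k$ for all $k$. Twelve copies already improve on~\cite{ELSW}: with $k=2$, $f=0$ and $m=h=4$, the bound is $3/(1-0.8^4)<5.09$.

\section{Randomized algorithm for arbitrary matroids}\label{s:gen}

A general matroid cannot be split into units, so we argue differently. There are again two ideas.
\begin{enumerate}
\item By Lemma~\ref{lem:minimax} we may assume that the input distribution is known. A bid can then be priced by the conditional probability that it displaces part of the optimum.
\item These probabilities change as the input is revealed, but a maximal inequality limits the number of optimal bids that meet a high price.
\end{enumerate}

\subsection{The exchange rule and geometric rounding}

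Let $A_i$ be the set of bids accepted before $i$, and let $A$ be the set of all accepted bids. Both include bids that were bought back. For $j\in J(i)$ define
\[
a_j(i)=\max\big(\{0\}\cup\{t>0:i\in\spn_j(A_i^{\ge t})\}\big).
\]

\begin{lemma}\label{lem:exchange}
Suppose an algorithm accepts a bid $i$ only when $a_j(i)<v_i$ for all $j\in J(i)$. Then it can choose its buybacks online so that it stays feasible and accepting $i$ raises its payoff by at least $v_i-(1+f)\sum_{j\in J(i)}a_j(i)$.
\end{lemma}
\begin{proof}
For each $j$, maintain a maximum-weight basis $T_j$ of the bids in $U_j$ accepted so far. Then $T_j^{\ge t}$ and $A_i^{\ge t}$ have the same span for every $t$. So either $T_j\cup\{i\}$ is independent and $a_j(i)=0$, or it contains a unique circuit, and $a_j(i)$ is the least value of a bid other than $i$ on that circuit. On accepting $i$, add it to $T_j$, and in the second case remove that least bid. This is the usual greedy update, and it preserves maximality.

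Hold exactly those accepted bids $i'$ that belong to $T_j$ for all $j\in J(i')$. This set is feasible, and a bid that leaves it never returns. The value bought back on accepting $i$ is at most $\sum_ja_j(i)$. \qed
\end{proof}

Before the new argument, we record what the rounding method of~\cite{AK,ELSW} gives in this model. At $k=1$ it is the upper bound of~\cite{AK}, and for fixed $k$ and very large $f$ it is better than Theorem~\ref{thm:gen} by a constant factor.

\begin{proposition}\label{prop:round}
For $k$-matchoids and any $r>k(1+f)$, the ratio $\frac{kr\ln r}{r-k(1+f)}$ is achievable. Its infimum over $r$ is $k\,c(k(1+f))$.
\end{proposition}
\begin{proof}
Suppose first that all ratios between values are powers of $r$. Accept $i$ exactly when $a_j(i)<v_i$ for all $j\in J(i)$. In that case $s=\sum_ja_j(i)/v_i\le k/r$. The payoff rises by at least $(1-(1+f)s)v_i$, while the total value of the bases $T_j$ rises by at most $(k-s)v_i$. The quotient of these bounds is nonincreasing in $s$, so it is at least $\frac{r-k(1+f)}{k(r-1)}$.

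Every optimal bid $o$ lies in $\spn_j(A^{\ge v_o})$ for some $j\in J(o)$; assign it to one such $j$. At most $|T_j^{\ge t}|$ of the bids assigned to $j$ have value at least $t$. Integrating over $t$ shows that the final bases have total value at least $\OPT$. So the payoff is at least $\frac{r-k(1+f)}{k(r-1)}\OPT$.

For general values use the reduction of~\cite{AK}. Run this algorithm on $w_i=r^{u+\lfloor\log_rv_i-u\rfloor}$ with $u$ uniform in $[0,1]$, and carry out its decisions about $i$ with probability $w_i/v_i$, using one independent coin per bid. The held set stays feasible, and the expected payoff equals that of the simulation. Since $\E[w_i]=\frac{r-1}{r\ln r}v_i$, the claim follows. \qed
\end{proof}

\subsection{Prices for a known distribution}

Choose $\alpha>0$ and $0<\mu\le1$, and put $\eta=\ln(1/\mu)-1+\mu\ge0$. Call the pair $(\alpha,\mu)$ \emph{admissible} if $\alpha\eta<1$ and $(1+f)\alpha\mu<1+\alpha/k$. For an admissible pair we use, in this section, the constants
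\[
D=\frac{1+f}{1+\alpha/k},\qquad K=\frac{\alpha D}k,\qquad
\theta=\frac{1/D-\alpha\mu}{1+\alpha-\alpha\mu}.
\]
Since $\alpha\mu<1/D\le1+\alpha$, we have $0<\theta\le1$. Moreover,
\begin{equation}\label{eq:param}
D+K=1+f,\qquad D\theta+kK(\theta+\mu-\theta\mu)=1 .
\end{equation}

Fix a finitely supported distribution on instances. For each instance fix an optimal set $O$, and for $t>0$ let
\[
Z_t=\{o\in O:\theta v_o\ge t\}.
\]
For $j\in J(i)$ define
\[
\xi_{j,t}(i)=\one\{i\in\spn_j(A_i^{\ge t}\cup Z_t)\},\qquad
p_{j,t}(i)=\E[\xi_{j,t}(i)\mid H_i].
\]

\begin{algorithm}[h]
\caption{$\Forecast(\alpha,\mu)$}
\begin{algorithmic}[1]
\FOR{each arriving bid $i$}
\STATE For $j\in J(i)$ let $\kappa_j(i)=\int_0^{v_i}\big[(1+f)\one\{t\le a_j(i)\}+Kp_{j,t}(i)\one\{t>a_j(i)\}\big]\,dt$.
\IF{$\sum_{j\in J(i)}\kappa_j(i)<v_i$}
\STATE Accept $i$, and buy back as in Lemma~\ref{lem:exchange}.
\ENDIF
\ENDFOR
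\end{algorithmic}
\end{algorithm}

The algorithm is deterministic and $A_i$ depends only on $H_{i-1}$, so these definitions are not circular. The hypothesis of Lemma~\ref{lem:exchange} holds because $a_j(i)\ge v_i$ implies $\kappa_j(i)\ge v_i$. If $Y\subseteq U_j$ is a random set for which membership of $i$ is determined by $H_i$, the tower rule gives
\begin{equation}\label{eq:tower}
\E\sum_{i\in Y}p_{j,t}(i)=\E\sum_{i\in Y}\xi_{j,t}(i).
\end{equation}

For the analysis, list $O$ in order of decreasing value, breaking ties by index. Let $P(o)$ be the set of bids that precede $o$ in this list. Each $Z_t$ is an initial segment of the list. For $o\in O$ and $j\in J(o)$ put
\[
\tau_j(o)=\max\big(\{0\}\cup\{t>0:o\in\spn_j(A^{\ge t}\cup P(o))\}\big),\qquad
B_o=\sum_{j\in J(o)}\min\{\tau_j(o),\theta v_o\}.
\]
Note that $\tau_j(o)\ge a_j(o)$, and that $\tau_j(o)\ge v_o$ if $o$ is accepted.

\begin{lemma}\label{lem:revenue}
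The expected payoff of $\Forecast$ is at least $K\,\E\sum_{o\in O}B_o$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange} and the acceptance rule, accepting $i$ earns at least $K\sum_j\int_{a_j(i)}^{v_i}p_{j,t}(i)\,dt$. Let $Y_{j,t}=\{i\in A\cap U_j:a_j(i)<t\le v_i\}$. By~\eqref{eq:tower}, the expected payoff is at least
\[
K\,\E\sum_j\int_0^\infty\sum_{i\in Y_{j,t}}\xi_{j,t}(i)\,dt .
\]
The bids of $Y_{j,t}$ are exactly those whose arrival raises the rank of $A_i^{\ge t}$ in matroid $j$. Each of them lowers $\rho_j(Z_t\mid A_i^{\ge t})$ by $\xi_{j,t}(i)$, and no other bid changes this quantity. So the inner sum equals $\rho_j(Z_t)-\rho_j(Z_t\mid A^{\ge t})$.

Now add the bids of the independent set $Z_t\cap U_j$ to $A^{\ge t}$ in list order. The same difference counts those that fail to raise the rank. These are the bids $o\in O\cap U_j$ with $t\le\min\{\tau_j(o),\theta v_o\}$. Integrating over $t$ and summing over $j$ gives $\sum_oB_o$. \qed
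\end{proof}

\subsection{A maximal inequality}

Lemma~\ref{lem:revenue} pays for the optimal bids that are blocked. It remains to control those that are merely expensive. Equation~\eqref{eq:tower} does not apply to them, because membership in $O$ depends on the future. We get around this by spanning them with a set that is built online.

\begin{lemma}\label{lem:maximal}
Fix $j$, $t>0$ and $0<\lambda\le1$, and let
\[
Q=\{o\in O\cap U_j:\ \max\{\tau_j(o),\theta v_o\}<t,\ \ p_{j,t}(o)>\lambda\}.
\]
Then $\E|Q|\le(1/\lambda-1)\,\E|Z_t\cap U_j|$.
\end{lemma}
\begin{proof}
Build a set $I$ online, writing $I_i$ for its state before bid $i$. Insert $i\in U_j$ if $p_{j,t}(i)>\lambda$ and $i\notin\spn_j(A_i^{\ge t}\cup I_i)$. Split the final set into $I^1$ and $I^0$ according to the value of $\xi_{j,t}(i)$.

The quantity $\rho_j(Z_t\mid A_i^{\ge t}\cup I_i)$ starts at $|Z_t\cap U_j|$, never rises, and stays nonnegative. It drops by one at each $i\in I^1$, since such a bid is spanned by $A_i^{\ge t}\cup I_i\cup Z_t$ but not by $A_i^{\ge t}\cup I_i$. Hence $|I^1|\le|Z_t\cap U_j|$. By~\eqref{eq:tower} we have $\E|I^1|\ge\lambda\,\E|I|$, and therefore
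\[
\E|I^0|\le(1/\lambda-1)\,\E|I^1|\le(1/\lambda-1)\,\E|Z_t\cap U_j| .
\]

It remains to show that $|Q|\le|I^0|$. By construction,
\[
Q\subseteq\spn_j(A^{\ge t}\cup I)\subseteq\spn_j(A^{\ge t}\cup Z_t\cup I^0),
\]
so $\rho_j(Q\mid A^{\ge t}\cup Z_t)\le|I^0|$. Every $o\in Q$ lies outside $Z_t$, so $Z_t\subseteq P(o)$. Since $\tau_j(o)<t$, it is not spanned by $A^{\ge t}\cup P(o)$. Adding $Q$ to $A^{\ge t}\cup Z_t$ in list order thus raises the rank at every step, and $\rho_j(Q\mid A^{\ge t}\cup Z_t)=|Q|$. \qed
\end{proof}

\subsection{The competitive ratio}

\begin{theorem}\label{thm:gen}
For every admissible pair $(\alpha,\mu)$ there is a randomized buyback algorithm for $k$-matchoids with competitive ratio at most $1/\Gamma$, where
\[
\Gamma=\frac{\alpha(1-\alpha\eta)}{k(1+\alpha-\alpha\mu)}
\Big(1-\frac{(1+f)\alpha\mu}{1+\alpha/k}\Big).
\]
In particular, the following ratios are achievable:
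\begin{enumerate}
\item[(a)] $4k(1+\ln(1+f))$, for all $k$ and $f$;
\item[(b)] a ratio strictly below~\eqref{eq:det}, whenever $k(1+f)>1$;
\item[(c)] $3.41k$ when $f=0$, and $5.11$ when $f=0$ and $k=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Run $\Forecast$ on a finitely supported distribution. For $o\in O$ let
\[
X_o=\sum_{j\in J(o)}\int_{\max\{\tau_j(o),\theta v_o\}}^\infty(p_{j,t}(o)-\mu)^+\,dt .
\]
For $0\le p\le1$ we have $(p-\mu)^+=\int_\mu^1\one\{p>\lambda\}\,d\lambda$. Also $\int_\mu^1(1/\lambda-1)\,d\lambda=\eta$. So Lemma~\ref{lem:maximal} gives
\begin{equation}\label{eq:X}
\E\sum_{o\in O}X_o\le\eta\sum_j\int_0^\infty\E|Z_t\cap U_j|\,dt\le\eta k\theta\,\E[\OPT].
\end{equation}

We claim that every $o\in O$ satisfies
\begin{equation}\label{eq:each}
DB_o+KX_o\ge D\theta v_o .
\end{equation}
This is immediate if some $\tau_j(o)\ge\theta v_o$. Otherwise $o$ was rejected, and $a_j(o)\le\tau_j(o)<\theta v_o$ for all $j\in J(o)$. In the price $\kappa_j(o)$, use $p\le1$ for $t\le\theta v_o$ and $p\le\mu+(p-\mu)^+$ for larger $t$. Since $1+f-K=D$, this gives
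\[
\kappa_j(o)\le Da_j(o)+K(\theta+\mu-\theta\mu)v_o
+K\int_{\theta v_o}^\infty(p_{j,t}(o)-\mu)^+\,dt .
\]
The prices of a rejected bid sum to at least its value. By~\eqref{eq:param}, therefore, $v_o\le DB_o+(1-D\theta)v_o+KX_o$, which is~\eqref{eq:each}.

Sum~\eqref{eq:each} over $O$, and use~\eqref{eq:X} and $kK/D=\alpha$. We obtain $\E\sum_oB_o\ge\theta(1-\alpha\eta)\,\E[\OPT]$. By Lemma~\ref{lem:revenue}, the expected payoff is at least $K\theta(1-\alpha\eta)\,\E[\OPT]=\Gamma\,\E[\OPT]$. Lemma~\ref{lem:minimax} now gives the algorithm.

\smallskip
(a) Let $\Lambda=1+\ln(1+f)$, $\mu=1/(1+f)$ and $\alpha=1/(2\Lambda)$. Then $\eta=\Lambda-2+\mu$, the pair is admissible, and
\[
k\Gamma\ge\alpha(1-\alpha\eta)\big(1-\alpha(1-\mu)\big)(1-\alpha)
\ge\alpha(1-\alpha\Lambda)=\frac1{4\Lambda}.
\]

(b) When $k(1+f)>1$, the infimum in~\eqref{eq:det} is attained at some $r>1+f$. Take $\alpha=k/(kr-1)$, so that $\alpha/(1+\alpha/k)=1/r$. At $\mu=1$ the pair is admissible and $1/\Gamma$ equals~\eqref{eq:det}. The first-order condition for $r$ reads $\alpha=\frac{1+f}{r(r-1-f)}$. Since $\eta$ and its derivative vanish at $\mu=1$,
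\[
\frac{\partial\ln\Gamma}{\partial\mu}\Big|_{\mu=1}
=\alpha-\frac{1+f}{r-1-f}=\alpha(1-r)<0 .
\]
So a slightly smaller $\mu$ is admissible and strictly increases $\Gamma$.

\smallskip
(c) The pair $(0.7,0.55)$ gives $k\Gamma>0.2934$ for every $k$. For $k=2$, the pair $(6/5,2/3)$ gives $\Gamma>0.1957$. \qed
\end{proof}

\section{Lower Bound}\label{s:lb}

We show that the factors $k$ and $\log f$ in the upper bounds must multiply. The instances use items of capacity one, divided into at most $k$ classes, and each bid asks for at most one item of each class. They are thus intersections of $k$ partition matroids, and the bound applies to both of our models.

\subsection{The input distribution}

Let $q$ be prime and let $s,d,L$ be positive integers. Put $\gamma=1/(1-2^{-d})\le2$, and assume
\begin{equation}\label{eq:lb}
(s+d)q\le k,\qquad L\le q^s,\qquad \gamma\,2^{L-1}\le1+f .
\end{equation}
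The input has \emph{levels} $\ell=0,\dots,L-1$, which carry distinct labels $u_\ell\in\mathbb F_q^s$. Each level has \emph{steps} $i=0,\dots,q-1$. In step $i$ of level $\ell$, one bid $(\ell,i,z)$ of value $2^\ell$ arrives for each $z\in\{0,1\}^d$, in a fixed order. After each level other than the last, the input ends with probability $1/2$, independently of everything else.

Every step has an independent uniform \emph{secret} $\sigma_{\ell,i}\in\{0,1\}^d$. We call $(\ell,i,z)$ \emph{good} if $z=\sigma_{\ell,i}$. The bid $(\ell,i,z)$ asks for:
\begin{itemize}
\item the \emph{line item} $(h,x,u_{\ell,h}x+i)$, for each $1\le h\le s$ and $x\in\mathbb F_q$;
\item the \emph{link item} $(\ell,i,i',h,z_h)$, for each step $i'>i$ and $1\le h\le d$;
\item the link item $(\ell,i',i,h,1-\sigma_{\ell,i',h})$, for each step $i'<i$ and $1\le h\le d$.
\end{itemize}
Classify line items by $(h,x)$ and link items by $(h,\,i+i'\bmod q)$. This gives at most $(s+d)q\le k$ classes, and no bid uses a class twice.

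Two bids \emph{conflict} if they share an item. Bids of different levels conflict, because their lines have different slopes for some $h$ and therefore meet. Bids of the same step share all their line items. Within a level, a bid shares no line item with a bid of a later step, and it shares a link item with that bid exactly when the earlier bid is not good. Finally, the secret of a step has no effect on the input until that step is over.

\subsection{Lower bound against oblivious adversaries}

\begin{theorem}\label{thm:lb}
Under~\eqref{eq:lb}, every randomized buyback algorithm for the intersection of $k$ partition matroids has competitive ratio at least $q(L+1)/4$.
\end{theorem}

The $q$ good bids of the final level presented form a feasible set, so
\[
\E[\OPT]\ge q\Big(\sum_{\ell=0}^{L-2}2^{-\ell-1}2^\ell+1\Big)=\frac{q(L+1)}2 .
\]
By Yao's principle~\cite{Yao}, the theorem follows from the next lemma.

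\begin{lemma}
Every deterministic algorithm has expected payoff at most $\gamma$ on this distribution.
\end{lemma}
\begin{proof}
Let $\beta_1,\beta_2,\dots$ be the accepted bids in order, and let $w_1,w_2,\dots$ be their values. Put $\Delta_1=w_1$ and
\[
\Delta_{n+1}=w_{n+1}-(1+f)\,w_n\,\one\{\beta_n\text{ conflicts with }\beta_{n+1}\},
\]
with $\Delta_n=w_n=0$ if $\beta_n$ does not exist. A conflict forces $\beta_n$ to be bought back, so the payoff is at most $\sum_n\Delta_n$.

We claim that, given the history up to the acceptance of $\beta_n$, the expectation of $\sum_{n'>n}\Delta_{n'}$ is at most $(\gamma-1)w_n$. The number of bids is bounded, so we may use backward induction on $n$. By the claim for $n+1$, this expectation is at most the conditional expectation of
\[
V=\Delta_{n+1}+(\gamma-1)w_{n+1}.
\]
If $\beta_{n+1}$ does not exist, then $V=0$. If it conflicts with $\beta_n$, then $V\le\gamma2^{L-1}-(1+f)\le0$. In the remaining case the two bids lie in the same level, $\beta_n$ is good, and $V=\gamma w_n$. The conditional probability that $\beta_n$ is good is $2^{-d}$. Since $2^{-d}\gamma=\gamma-1$, the claim follows.

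The expected payoff is therefore at most $\gamma\,\E[w_1]$. Fix all the secrets and run the algorithm on the full sequence of $L$ levels. If it first accepts in level $\ell$, then on the randomly stopped input $w_1$ is $2^\ell$ with probability $2^{-\ell}$ and is $0$ otherwise. If it never accepts, then $w_1=0$. Hence $\E[w_1]\le1$. \qed
\end{proof}

\begin{corollary}
Fix $C\ge1$. For $1/C\le f\le2^{k^C}$, the optimal randomized ratio for the intersection of $k$ matroids is $\Theta(k\log(2+f))$, with constants depending only on $C$. For all $k$ and all $f\ge1$, it is $\Omega\big(k\log(2+f)/\log\log(4+f)\big)$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:gen}(a). If $f\ge1$, take $d=1$ and $L=\lfloor\log_2(1+f)\rfloor$. If $1/C\le f<1$, take $d=\lceil\log_2(1+C)\rceil$ and $L=1$. In both cases the last condition of~\eqref{eq:lb} holds and $L=\Theta(\log(2+f))$. Whenever $k\ge2(s+d)$, Bertrand's postulate gives a prime $q$ with $\frac k{2(s+d)}\le q\le\frac k{s+d}$.

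For the first statement take $s=\lceil C\rceil+1$. Once $k$ is large in terms of $C$, we have $q^s\ge k^C+1\ge L$, and Theorem~\ref{thm:lb} applies. For the remaining $k$, both $k$ and $f$ are bounded, and the trivial lower bound $1$ suffices.

For the second statement take $s=\lceil\log_2(L+1)\rceil$. If $k\ge2(s+1)$, Theorem~\ref{thm:lb} gives $\Omega(kL/s)$. Otherwise the same bound follows from the single-item lower bound $c(1+f)\ge1+\ln(1+f)$ of~\cite{AK}. \qed
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AK}
Ashwinkumar B.V., Kleinberg, R.:
Randomized online algorithms for the buyback problem.
In: Proc. WINE. (2009) 529--536. arXiv:0908.0043

\bibitem{Ash}
Ashwinkumar B.V.:
Buyback problem -- approximate matroid intersection with cancellation costs.
In: Proc. ICALP. (2011) 379--390. arXiv:1009.5037

\bibitem{AJX}
Assadi, S., Jiang, M., Xiang, M.:
Semi-streaming matching in a single pass II: Greedy is optimal.
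arXiv:2607.14656 (2026)

\bibitem{BHK}
Babaioff, M., Hartline, J.D., Kleinberg, R.:
Selling ad campaigns: online algorithms with cancellations.
In: Proc. ACM EC. (2009)

\bibitem{BBKTW}
Ben-David, S., Borodin, A., Karp, R., Tardos, G., Wigderson, A.:
On the power of randomization in on-line algorithms.
Algorithmica \textbf{11}(1) (1994) 2--14

\bibitem{BKK}
Borst, S., Kashaev, D., Koh, Z.K.:
Online matching on 3-uniform hypergraphs.
arXiv:2402.13227 (2024)

\bibitem{BST}
Buchbinder, N., Segev, D., Tkach, Y.:
Online algorithms for maximum cardinality matching with edge arrivals.
In: Proc. ESA. (2017)

\bibitem{CTV}
Chiplunkar, A., Tirodkar, S., Vishwanathan, S.:
On randomized algorithms for matching in the online preemptive model.
arXiv:1412.8615 (2014)

\bibitem{CFMP}
Constantin, F., Feldman, J., Muthukrishnan, S., P\'al, M.:
An online mechanism for ad slot reservations with cancellations.
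In: Proc. SODA. (2009) 1265--1274

\bibitem{DHKMY}
Devanur, N.R., Huang, Z., Korula, N., Mirrokni, V.S., Yan, Q.:
Whole-page optimization and submodular welfare maximization with online bidders.
ACM Trans. Economics and Computation \textbf{4}(3) (2016)

\bibitem{EFN}
Ekbatani, F., Feng, Y., Niazadeh, R.:
Online resource allocation with cancellations.
arXiv:2210.11570

\bibitem{ELSW}
Epstein, L., Levin, A., Segev, D., Weimann, O.:
Improved bounds for online preemptive matching.
In: Proc. STACS. (2013). arXiv:1207.1788

\bibitem{KW}
Kleinberg, R., Weinberg, S.M.:
Matroid prophet inequalities.
In: Proc. STOC. (2012). arXiv:1201.4764

\bibitem{MNV}
MacRury, C., Nuti, P., Vondr\'ak, J.:
Prophet inequalities and online contention resolution for matchoids.
arXiv:2609.20939 (2026)

\bibitem{McG}
McGregor, A.:
Finding graph matchings in data streams.
In: Proc. APPROX. (2005) 170--181

\bibitem{TU}
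Tr\"obst, T., Udwani, R.:
Almost tight bounds for online hypergraph matching.
arXiv:2402.08775 (2024)

\bibitem{Yao}
Yao, A.C.C.:
Probabilistic computations: Toward a unified measure of complexity.
In: Proc. FOCS. (1977) 222--227

\end{thebibliography}
}

\appendix
\section{Proof of Lemma~\ref{lem:minimax}}

A \emph{run} on an instance $X$ is a legal sequence $(S^1,\dots,S^n)$ of held sets. Each instance has finitely many runs. Call a family $(P_X)_{X\in\mathcal C}$ of distributions on runs \emph{consistent} if, whenever $X'$ is a prefix of $X$, truncating a run drawn from $P_X$ gives $P_{X'}$. Every randomized online algorithm defines a consistent family. Conversely, a consistent family defines an algorithm: at time $i$, draw $S^i$ from $P_{H_i}$ conditioned on the run so far.

The consistent families form a closed subset of a product of finite-dimensional simplices. By Tychonoff's theorem this set is compact. For each $X$, the families whose expected payoff on $X$ is at least $\Gamma\,\OPT(X)$ form a closed subset $F_X$ of it.

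Take finitely many instances. Up to their behavior on these, there are finitely many deterministic online algorithms. Consider the finite zero-sum game in which one player picks an algorithm, the other picks an instance, and the first receives the payoff minus $\Gamma\,\OPT$. By the hypothesis and von Neumann's minimax theorem, some mixture of algorithms has nonnegative expected return on each of the instances. Thus any finitely many of the sets $F_X$ have a common point. By compactness all of them do, and such a point is the required algorithm. \qed

\end{document}
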